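\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic morphisms on Einstein manifolds]{A short proof of the classification of harmonic morphisms with one-dimensional fibres on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize
R.~Pantilie and J.C.~Wood showed that a harmonic morphism with one-dimensional fibres from an Einstein manifold of dimension at least five is of Killing type or of warped product type. We give a short, self-contained proof. It needs no real-analyticity, no diagonalization of tensor fields and no discussion of eigenvalues.}
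\end{quote}

\section*{Introduction}

A map between Riemannian manifolds is a \emph{harmonic morphism} if it pulls local harmonic functions back to harmonic functions. B.~Fuglede \cite{Fug} and T.~Ishihara \cite{Ish} identified these maps as the horizontally weakly conformal harmonic maps; the standard reference is \cite{BaiWoo}. A foliation \emph{produces harmonic morphisms} if, near each point, its leaves are the fibres of a submersive harmonic morphism. In codimension at least three there are two classical families of one-dimensional foliations with this property.

\textbf{Type 1} (Killing type \cite{Bry}). Near each point, the leaves are the orbits of a nowhere zero Killing vector field.

\textbf{Type 2} (warped product type \cite{BaiEel}). The foliation is homothetic, that is, locally defined by horizontally conformal submersions whose dilations are constant along horizontal curves; its leaves are geodesics; and they are orthogonal to a foliation by umbilical hypersurfaces.

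R.L.~Bryant \cite{Bry} showed that a space of constant curvature of dimension at least four carries no other examples. R.~Pantilie and J.C.~Wood \cite[Theorem 2.8]{PanWoo} reached the same conclusion for all Einstein manifolds of dimension at least five. On Einstein four-manifolds a third type occurs \cite{Pan-4to3}, \cite{PanWoo-new}.

The proof in \cite{PanWoo}, which is the only one we know of, diagonalizes the square of the integrability tensor $J$ of the horizontal distribution on a dense open set, by means of the smooth preparation theorem. It then runs through a series of cases, according to which eigenvalues coincide and which derivatives of the dilation vanish. Several cases are closed by two results from Pantilie's thesis \cite{Pan-thesis}, and the real-analyticity of Einstein metrics carries the conclusion from an open set to the whole manifold.

We give a direct proof (Theorem \ref{thm:main}). Differentiating the horizontal Einstein equation along the fibres shows that the quadratic form $|JX|^2$ differs from a multiple of the metric by a product of two linear forms. If this product is non-zero, the rotations $e^{tJ}$ have to fix its factors (Lemma \ref{lem:rot}). This observation replaces both the diagonalization and the series of cases: inserted into the mixed Einstein equation, it gives a contradiction of signs. One more differentiation gives the two types pointwise, and a linear ordinary differential equation takes the place of real-analyticity.

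The following ingredients are due to others. The normal form of the metric is Bryant's \cite{Bry}. The two curvature identities come from \cite{Pan-thesis} (see \cite[Lemma 2.4]{PanWoo}), and the idea of differentiating them along the fibres is used throughout \cite{Pan-thesis} and \cite{PanWoo}. Our relation \eqref{e:sign} is an invariant form of the one which excludes the last case in \cite{PanWoo}, where it is also found by evaluating the codifferential of the integrability form on the kernel of that form. Proposition \ref{prop:pointwise} is a pointwise version of the two results from \cite{Pan-thesis} mentioned above (see \cite[Propositions 2.5 and 2.6]{PanWoo}); related criteria are known for shear-free fluids \cite{Slo}. All the facts from this list that we need are proved below. We quote only the Fuglede--Ishihara characterisation, the fundamental equation \eqref{e:BE} and textbook Riemannian geometry.

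In Section 1 we set up the normal form and compute the relevant parts of its Ricci tensor. Section 2 contains the theorem and its proof.

\section{One-dimensional foliations defined by harmonic morphisms}

All objects are smooth. Let $(M^{n+1},g)$, $n\geq3$, be a connected Riemannian manifold, let $\V$ be a one-dimensional foliation on it which produces harmonic morphisms, and put $\Hor=\V^{\perp}$. Call a connected open set \emph{simple} if, on it, $\V$ is spanned by a unit vector field $U$ and is defined by a submersive harmonic morphism $\varphi$, with connected fibres, onto some $(N^n,h)$. Simple open sets cover $M$. Until the proof of Theorem \ref{thm:main} we work on one of them. Tensor fields on $N$ are identified with their pull-backs or horizontal lifts, which are called \emph{basic}.

By \cite{Fug}, \cite{Ish}, the map $\varphi$ is harmonic and $h=\lambda^2g$ on $\Hor$ for a positive function $\lambda$, the \emph{dilation}. For such a map, the fundamental equation of P.~Baird and J.~Eells \cite{BaiEel} (see also \cite[\S1.1.4]{Bry}) states that
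\begin{equation}\label{e:BE}
\nabla^g_UU=-(n-2)\,\Hor(\grad_g\log\lambda)\,.
\end{equation}
Put $V=\lambda^{n-2}U$, $\theta=\lambda^{2-n}U^{\flat}$ and $\Omega=\dif\theta$, where $U^\flat=g(U,\cdot)$. Then
\begin{equation}\label{e:normal}
g=\lambda^{-2}h+\lambda^{2n-4}\theta^2\,,\qquad\theta(V)=1\,.
\end{equation}
As $i_U\dif U^{\flat}=g(\nabla^g_UU,\cdot)$, equation \eqref{e:BE} says that $i_V\Omega=0$. Consequently the closed form $\Omega$ is basic, $V$ preserves $\theta$, and $[V,X]=0$ for every basic vector field $X$.

We set
\[
w=e^u=\lambda^{n-1}\,,\qquad q=\frac{n-2}{n-1}\,,
\]
and take inner products and norms with respect to
\[
\ip{\cdot}{\cdot}=\lambda^2g=h+w^2\theta^2\,,
\]
a metric for which $\varphi$ is a Riemannian submersion. Let $\nabla$ be the Levi-Civita connection of $h$, pulled back to $\Hor=\varphi^*TN$, and let $\{X_i\}$ be a basic orthonormal local frame of $\Hor$. Define the skew-adjoint endomorphism $J$ of $\Hor$ and the one-form $\delta\Omega$, both basic, by
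\[
\ip{JX}{Y}=\Omega(X,Y)\,,\qquad\delta\Omega(X)=\sum_i(\nabla_{X_i}\Omega)(X,X_i)\,,
\]
and write $|J|^2=\sum_i|JX_i|^2$. Finally, put
\[
s=V(u)\,,\qquad Z=\sum_iX_i(u)X_i\,,\qquad Z'=[V,Z]=\sum_iX_i(s)X_i\,.
\]
Thus $Z'$ is both the derivative of $Z$ along the fibres and the horizontal gradient of $s$. The one-form $\zeta=\ip{Z}{\cdot}=\dif u-s\,\theta$ satisfies
\begin{equation}\label{e:dzeta}
\dif\zeta=-\dif s\wedge\theta-s\,\Omega\,.
\end{equation}

\begin{lem}[cf.\ \cite{Pan-thesis}]\label{lem:Ricci}
There is a function $\kappa$ such that, for every horizontal vector $X$, the Ricci tensors of $g$ and $h$ satisfy
\begin{align}
\Ric^g(X,X)&=\Ric^h(X,X)-\tfrac12w^2|JX|^2-q\ip{Z}{X}^2+\kappa|X|^2\,,\label{e:hor}\\
\Ric^g(X,V)&=\tfrac12w^2\,\delta\Omega(X)+w^2\,\Omega(X,Z)+\ip{Z'}{X}-qs\ip{Z}{X}\,.\label{e:mix}
\end{align}
\end{lem}

\begin{proof}
Let $D$, $\Div$ and $\overline{\Ric}$ be the Levi-Civita connection, the divergence and the Ricci tensor of $\ip{\cdot}{\cdot}$, and let $T=V/w$. For basic $X$ and $Y$ we have $\theta([X,Y])=-\Omega(X,Y)$ and $[T,X]=X(u)T$. Hence, by the Koszul formula,
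\begin{align*}
D_YX&=\nabla_YX+\tfrac12w\ip{JX}{Y}T\,,& D_YT&=\tfrac12wJY\,,\\
D_TX&=\tfrac12wJX+X(u)T\,,& D_TT&=-Z\,.
\end{align*}
In particular, $\Div X=\Div_hX+X(u)$ and $\Div T=0$. Also,
\begin{align*}
\trace(DX\circ DX)&=\trace(\nabla X\circ\nabla X)+\tfrac12w^2|JX|^2+X(u)^2\,,\\
\trace(DX\circ DT)&=\tfrac12w\trace(\nabla X\circ J)-\tfrac12w\,\Omega(X,Z)\,.
\end{align*}
We substitute these into the contracted Ricci identity
\[
\overline{\Ric}(E,F)=\Div(D_EF)-E(\Div F)-\trace(DE\circ DF)\,,
\]
choosing $X$ with $\nabla X=0$ at the point considered, so that there $\Div_h(JX)=\delta\Omega(X)$. Together with the same identity on $(N,h)$, this gives
\begin{align*}
\overline{\Ric}(X,X)&=\Ric^h(X,X)-D\dif u(X,X)-\tfrac12w^2|JX|^2-X(u)^2\,,\\
\overline{\Ric}(X,T)&=\tfrac12w\bigl(\delta\Omega(X)+3\,\Omega(X,Z)\bigr)\,.
\end{align*}
Since $g=e^{-2u/(n-1)}\ip{\cdot}{\cdot}$, the formula for a conformal change of metric \cite[Theorem 1.159]{Bes} reads
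\[
\Ric^g=\overline{\Ric}+D\dif u+\tfrac1{n-1}\,\dif u\otimes\dif u+\kappa\,\ip{\cdot}{\cdot}
\]
for some function $\kappa$. This gives \eqref{e:hor} at once. It also gives \eqref{e:mix}, because $V=wT$ and $D\dif u(X,V)=X(s)-sX(u)-\tfrac12w^2\,\Omega(X,Z)$.
\end{proof}

\section{Proof of the classification theorem}

We begin with a fact from linear algebra.

\begin{lem}\label{lem:rot}
Let $J$ be a skew-adjoint endomorphism of an $n$-dimensional Euclidean space. Suppose that, for some non-zero vectors $A$, $B$ and some $k\in\mathbb{R}$,
\[
|JX|^2+\ip{A}{X}\ip{B}{X}=k|X|^2\qquad\text{for all }X.
\]
Then $JA=0$ and $|J|^2=(n-1)\ip{A}{B}$.
\end{lem}

\begin{proof}
The rotations $e^{tJ}$ preserve $|X|^2$ and $|JX|^2$. Hence they preserve $\ip{A}{X}\ip{B}{X}$ and its zero set $A^{\perp}\cup B^{\perp}$. So $e^{tJ}A$ is always a normal of length $|A|$ to one of these two hyperplanes. Being continuous in $t$, it is constant, and $JA=0$. Now $X=A$ gives $k=\ip{A}{B}$, and taking the trace gives $|J|^2=nk-\ip{A}{B}$.
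\end{proof}

From now on $\Ric^g=c\,g$ with $c$ constant, and $n\geq4$. Equation \eqref{e:mix} with $X=Z$ becomes
\begin{equation}\label{e:mixZ}
\tfrac12w^2\,\delta\Omega(Z)+\ip{Z}{Z'}=qs|Z|^2\,.
\end{equation}

\begin{prop}\label{prop:basic}
We have $Z'=0$.
\end{prop}

\begin{proof}
Suppose not. Since $Z'$ vanishes on any open set on which $s$ or $Z$ vanishes, there is a non-empty open set on which $s$, $Z$ and $Z'$ are all nowhere zero. We work on this set.

Apply $V$ to \eqref{e:hor}, with $X$ basic. The functions $\Ric^h(X,X)$, $|JX|^2$ and $|X|^2$ are constant along the fibres, so
\[
sw^2|JX|^2+2q\ip{Z}{X}\ip{Z'}{X}=V(\kappa-c\lambda^{-2})\,|X|^2\,.
\]
Lemma \ref{lem:rot}, with $A=Z$ and $B=2qZ'/(sw^2)$, yields
\begin{equation}\label{e:kernel}
JZ=0\,,\qquad\ip{Z}{Z'}=\frac{sw^2|J|^2}{2(n-2)}\,.
\end{equation}
Differentiating $\Omega(Z,\cdot)=0$, and using \eqref{e:dzeta} on horizontal vectors, we obtain
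\[
\delta\Omega(Z)=\sum_i\Omega(X_i,\nabla_{X_i}Z)
=\tfrac12\sum_{i,j}\Omega(X_i,X_j)\,\dif\zeta(X_i,X_j)=-\tfrac12s|J|^2\,.
\]
Insert this and \eqref{e:kernel} into \eqref{e:mixZ}, and divide by $s$. The result is
\begin{equation}\label{e:sign}
\frac{n-4}{4(n-2)}\,w^2|J|^2+q|Z|^2=0\,,
\end{equation}
which is impossible, as $n\geq4$ and $Z\neq0$.
\end{proof}

\begin{prop}\label{prop:pointwise}
On the open set where $s\neq0$, we have $Z=0$ and $\Omega=0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:basic}, $Z$ and $\zeta$ are basic and $\dif s\wedge\theta=0$. So \eqref{e:dzeta} and \eqref{e:mixZ} become
\begin{equation}\label{e:two}
\dif\zeta=-s\,\Omega\,,\qquad\delta\Omega(Z)=2qsw^{-2}|Z|^2\,,
\end{equation}
and both left hand sides are basic.

Suppose that $sZ\neq0$ on a non-empty open set. By the second equation, $\Omega$ does not vanish identically there; shrink the set so that $\Omega$ is nowhere zero. As $\Omega$ is basic, the first equation gives $V(s)=0$. Applying $V$ to the second equation then gives $0=-4qs^2w^{-2}|Z|^2$, a contradiction. Hence $\zeta=0$ on $\{s\neq0\}$, and the first equation shows that $\Omega=0$ there too.
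\end{proof}

We can now prove the theorem of Pantilie and Wood.

\begin{thm}[\cite{PanWoo}]\label{thm:main}
Suppose that a one-dimensional foliation $\V$ produces harmonic morphisms on a connected Einstein manifold $(M,g)$ with $\dim M\geq5$. Then one of the following holds on the whole of $M$:

{\rm (i)} $\V$ is Riemannian, and is spanned near each point by a Killing vector field;

{\rm (ii)} $\V$ is homothetic, its leaves are geodesics, and $\V^{\perp}$ is integrable with umbilical leaves.
\end{thm}

\begin{proof}
We first identify the two types. Where $s$ vanishes identically, $V$ preserves $\lambda$, $h$ and $\theta$, so it is a Killing vector field by \eqref{e:normal}, and (i) holds. Where $Z$ and $\Omega$ vanish identically, $U^{\flat}=\lambda^{n-2}\theta$ is closed. Then, locally, $U^{\flat}=\dif t$, the function $f=1/\lambda$ depends only on $t$, and
\begin{equation}\label{e:warped}
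g=\dif t^2+f(t)^2h\,.
\end{equation}
This is a warped product, so (ii) holds.

It remains to show that a single type occurs throughout $M$. On a simple open set $O$, put
\[
a=U(1/\lambda)=-\frac{s}{(n-1)w}\,,\qquad b=U(a)\,.
\]
We claim that
\begin{equation}\label{e:ode}
\dif a=b\,U^{\flat}\,,\qquad\dif b=-\frac cn\,a\,U^{\flat}
\end{equation}
on $O$. Near a point where $s\neq0$, the metric has the form \eqref{e:warped}, by Proposition \ref{prop:pointwise}. There $a=\dot f$, $b=\ddot f$ and $c=\Ric^g(U,U)=-n\ddot f/f$, which gives \eqref{e:ode}. On the interior of $\{s=0\}$ the claim is trivial. Thus \eqref{e:ode} holds on a dense subset of $O$, and hence on $O$.

Along any path, \eqref{e:ode} is a homogeneous linear ordinary differential equation for $(a,b)$. Therefore, if $s$ vanishes on a non-empty open subset of $O$, it vanishes on all of $O$. The zero set of $s$ does not depend on the choice of $\varphi$, because $\Div_gU=-n\,U(\log\lambda)$; so it defines a subset of $M$. We have just shown that the interior of this subset is closed in $M$, and so this interior is $M$ or is empty. In the first case (i) holds. In the second, Proposition \ref{prop:pointwise} and continuity give $Z=0$ and $\Omega=0$ on every simple open set, and (ii) holds.
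\end{proof}

By a theorem of Baird \cite{Bai}, a non-constant harmonic morphism $M^{n+1}\to N^n$ with $n\geq4$ has no critical points. So, as in \cite{PanWoo}, the theorem can be restated for maps.

\begin{cor}
Let $\varphi:(M^{n+1},g)\to(N^n,h)$, $n\geq4$, be a non-constant harmonic morphism from a connected Einstein manifold. Then $\varphi$ is a submersion, and the components of its fibres form a foliation of type $1$ or of type $2$. In the second case $\varphi$ is horizontally homothetic. \qed
\end{cor}

\begin{rem}
In the proof of Theorem \ref{thm:main}, the assumption $n\geq4$ served only to contradict \eqref{e:sign}. For $n=3$ that relation reads $w^2|J|^2=2|Z|^2$. Together with $JZ=0$, it says that $\dif(\lambda^{-2})|_{\Hor}=\pm*\Omega$, where $*$ is the Hodge operator of $(\Hor,h)$. This is the monopole equation satisfied by the third type of harmonic morphism on Einstein four-manifolds \cite{Pan-4to3}, \cite{PanWoo-new}.
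\end{rem}

\begin{thebibliography}{99}

\bibitem{Bai}
P.~Baird, Harmonic morphisms and circle actions on 3- and 4-manifolds, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{40} (1990), 177--212.

\bibitem{BaiEel}
P.~Baird and J.~Eells, A conservation law for harmonic maps, \emph{Geometry Symposium, Utrecht 1980}, Lecture Notes in Math. 894, Springer, 1981, 1--25.

\bibitem{BaiWoo}
P.~Baird and J.C.~Wood, \emph{Harmonic morphisms between Riemannian manifolds}, London Math. Soc. Monogr. (N.S.) 29, Oxford Univ. Press, 2003.

\bibitem{Bes}
A.L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Bry}
R.L.~Bryant, Harmonic morphisms with fibers of dimension one, \emph{Comm. Anal. Geom.} \textbf{8} (2000), 219--265; arXiv:dg-ga/9701002.

\bibitem{Fug}
B.~Fuglede, Harmonic morphisms between Riemannian manifolds, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{28} (1978), 107--144.

\bibitem{Ish}
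T.~Ishihara, A mapping of Riemannian manifolds which preserves harmonic functions, \emph{J. Math. Kyoto Univ.} \textbf{19} (1979), 215--229.

\bibitem{Pan-thesis}
R.~Pantilie, \emph{Submersive harmonic maps and morphisms}, Ph.D. thesis, University of Leeds, 2000.

\bibitem{Pan-4to3}
R.~Pantilie, Harmonic morphisms with 1-dimensional fibres on 4-dimensional Einstein manifolds, \emph{Comm. Anal. Geom.} \textbf{10} (2002), 779--814.

\bibitem{PanWoo}
R.~Pantilie and J.C.~Wood, Harmonic morphisms with one-dimensional fibres on Einstein manifolds, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 4229--4243. Statement numbers refer to arXiv:math/0106101.

\bibitem{PanWoo-new}
R.~Pantilie and J.C.~Wood, A new construction of Einstein self-dual metrics, arXiv:math/0109184.

\bibitem{Slo}
R.~Slobodeanu, Shear-free perfect fluids with linear equation of state, arXiv:1301.5508.

\end{thebibliography}

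\end{document}
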